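\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{clm}{Claim}
\newtheorem{Alphatheorem}{Theorem}
\renewcommand{\theAlphatheorem}{\Alph{Alphatheorem}}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\L{{\mathcal L}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Seg}{\operatorname{Seg}}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Shadowing and entropy on fibered cones]{Global shadowing and entropy\\ on the fibered cones of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the monodromy of a closed negatively curved manifold of any dimension fibering over the circle has orbits that no homotopy can remove. They are coded by a finite graph of positive entropy, and one graph serves all classes of a fibered cone. This is an analog of Handel's global shadowing theorem for pseudo-Anosov maps.

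The graph defines a function on the cone that bounds from below the topological entropy of every representative of the monodromy. Its reciprocal is concave, and its values are given by the roots of a single polynomial. In dimension three the function is the logarithm of the dilatation, and we recover the concavity theorem of Fried.

The results hold for all torsion-free hyperbolic groups. The proof attaches to a geodesic segment a linear map of finite rank that detects whether a flow can avoid the segment. We show that all avoidable segments of a given length can be avoided at once, up to a bounded number of exceptions along each orbit.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Handel and Fried theorems}
The monodromy of a closed hyperbolic $3$--manifold fibering over the circle is homotopic to a pseudo-Anosov map. The next theorem, from \cite{Han85}, says that the orbits of this map are present in the whole homotopy class.

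\begin{thm}[Handel]
\label{thm:Han}
Let $f_0$ be a pseudo-Anosov homeomorphism of a closed surface, and let $f$ be a map homotopic to $f_0$. Lift both maps compatibly to the universal cover. Then every orbit of $f_0$ stays at a bounded distance from an orbit of $f$.
\end{thm}

By \cite{Thu86}, the classes of fibrations of a $3$--manifold $M$ are the integer points of certain open convex cones in $H^1(M;\R)$. The monodromies in one cone are related as follows, see \cite{Fri82} and \cite{McM00}.

\begin{thm}[Fried, McMullen]
\label{thm:Fried}
Let $\C$ be a fibered cone of a closed hyperbolic $3$--manifold. The logarithm of the dilatation extends from the primitive integer classes to a function $h$ on $\C$ such that $1/h$ is concave and homogeneous of degree one. All dilatations are roots of specializations of one polynomial.
\end{thm}

Hyperbolic manifolds that fiber are now known in higher dimensions, and so are high-dimensional hyperbolic groups with an aspherical finite complex as a fiber, \cite{IMM23}. Martelli \cite{Mar25} asks whether their monodromies have preferred representatives, what happens when the class is perturbed, and how small the entropy can be within a homotopy class. Both theorems above start from a pseudo-Anosov map, and no general construction of such a map is known in higher dimensions. We show that the shadowing and entropy theory can be built without it.

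\subsection{Analogy with the Conley index}
An isolated invariant set of a flow survives perturbations if its Conley index is non-trivial, \cite{Con78}. In homological form, \cite{Mro90}, the index records the cycles that cannot be pushed out of a tube around the set.

We use a coarse version of this idea. Take a long geodesic segment in the Cayley graph and a cycle lying behind its initial point. A flow sweeps out an infinite chain bounded by the cycle. If every such chain reaches beyond the final point, then every flow has an orbit that runs along the segment. We call these segments \emph{essential}. Their definition does not refer to any particular flow.

The hard part is the converse. A segment that is not essential can be avoided by a local modification of the flow, but the modifications for different segments interfere with each other. We make them all at once by an acyclic carrier argument in the dual complex.

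\subsection{Results of the present paper}
Throughout, $G$ is a torsion-free non-cyclic hyperbolic group and $k$ is a finite field. Denote by $\Sigma\subset H^1(G;\R)\setminus\{0\}$ the set of characters $\chi$ for which the homology of $G$ with coefficients in the Novikov ring of $\chi$ over $k$ vanishes. This is the Bieri--Neumann--Strebel--Renz invariant $\Sigma^\infty(G;k)$, see \cite{BR88,Sik87,Fis24}. A connected component of $\Sigma$ is called a \emph{fibered cone}.

A \emph{monodromy map} is a continuous self-map $f$ of a finite connected CW complex, together with an identification of its mapping torus with a $K(G,1)$. It has a class $\chi_f\colon G\to\Z$, and we will see that $\chi_f\in\Sigma$. The main example is any map homotopic to the monodromy of a fibration of a closed negatively curved manifold. The suspension flow of $f$ induces a \emph{chain flow}, an algebraic object introduced in Definition~\ref{dfn:Flow}. Chain flows exist for all $\chi\in\Sigma$.

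\begin{Alphatheorem}
\label{thm:Shadow}
For every fibered cone $\C$ there is a finite directed graph $\Gamma$, with edges labelled by words in the generators of $G$, such that the following hold.
\begin{enumerate}
\item Every path in $\Gamma$ spells a geodesic. The number of elements of $G$ spelled by paths of length $m$ grows exponentially in $m$.
\item Let $f$ be a monodromy map with $\chi_f\in\C$. Then every geodesic line spelled by $\Gamma$ lies at a bounded Hausdorff distance from a complete orbit of the suspension flow of $f$ in the universal cover. The bound depends only on $f$.
\item An element $g\ne1$ is shadowed by all chain flows of all classes in $\C$ if and only if a positive power of $g$ is conjugate to the label of a cycle of $\Gamma$.
\end{enumerate}
\end{Alphatheorem}

By the last assertion, the closed geodesics carried by $\Gamma$ depend only on $\C$.

Let $h(\chi)$ be the infimum of the entropies of the chain flows for $\chi$. If $\chi(t)=1$ and $N=\ker\chi$ is finitely generated, then the \emph{growth rate} of the monodromy is
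$$
\operatorname{gr}(\chi)=\sup_{a\in N\setminus\{1\}}\ \limsup_{m\to\infty}\frac1m\log|t^{-m}at^m|_N .
$$

\begin{Alphatheorem}
\label{thm:Ent}
Let $\C$ be a fibered cone.
\begin{enumerate}
\item We have $h(\chi_f)\le\htop(f)$ for every monodromy map $f$ with $\chi_f\in\C$. We have $\operatorname{gr}(\chi)\le h(\chi)$ for every epimorphism $\chi\colon G\to\Z$ in $\C$ with finitely generated kernel.
\item The function $h$ is positive and finite on $\C$, and $1/h$ is concave and homogeneous of degree one.
\item There is an element $\Theta$ of the integral group ring of $H_1(G;\Z)/\mathrm{torsion}$ with the following property. For every integer class $\chi\in\C$, the substitution $g\mapsto x^{\chi(g)}$ turns $\Theta$ into a polynomial with constant term $1$ whose least positive root is $e^{-h(\chi)}$. In particular, $e^{h(\chi)}$ is an algebraic integer.
\end{enumerate}
\end{Alphatheorem}

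On the way we see that $\C$ consists of the classes that are positive on the cycles of $\Gamma$. Thus $\C$ is convex, and concavity makes sense.

For a pseudo-Anosov map of a surface, both the growth rate and the topological entropy equal the logarithm of the dilatation, \cite[Expos\'e 10]{FLP79}. Hence in dimension three our function $h$ is the one from Theorem~\ref{thm:Fried}.

We do not construct a pseudo-Anosov representative, so the first of Martelli's questions remains open. Also, the graph $\Gamma$ and the bound $h$ are shown to be optimal among chain flows. We do not know whether they are optimal among continuous maps.

\subsection{Related results}
Global shadowing goes back to the work of Franks \cite{Fra70} on maps homotopic to Anosov automorphisms of tori. The inequality $\operatorname{gr}(\chi_f)\le\htop(f)$ is due to Bowen \cite{Bow78}; Theorem~\ref{thm:Ent} inserts $h$ between its two sides.

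Theorem~\ref{thm:Fried} was extended to free-by-cyclic groups by Dowdall, Kapovich and Leininger \cite{DKL17} and by Algom-Kfir, Hironaka and Rafi \cite{AHR15}. There, a train track map plays the role of the pseudo-Anosov map. Kielak \cite{Kie20} described the fibered cones of these and other groups of dimension at most three by Newton polytopes. The shape of the cones in higher dimensions is discussed in \cite{BM22,IMM23}. Martelli \cite{Mar25} found a pseudo-Anosov monodromy for one cusped hyperbolic $5$--manifold. For further examples and a survey, see \cite{Guo26,Kie25}.

The description of $\Sigma$ by chain maps in Lemma~\ref{lem:Crit} is the criterion of Bieri and Renz \cite{BR88}. Measuring distance by nested separating sets, as we do in Section~\ref{subsec:Barriers}, is an idea that we take from Bowditch's annulus systems \cite{Bow98}.

\subsection{Plan of the paper}
Section~\ref{sec:Def} introduces chain flows and relates them to suspension flows. In Section~\ref{sec:Ess} we define essential segments, show that they are recognized by a finite graph, and prove that every flow shadows them.

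Section~\ref{sec:Avoid} contains the main construction, Proposition~\ref{prp:Avoid}. It produces flows that follow essential segments most of the time. Theorems~\ref{thm:Shadow} and~\ref{thm:Ent} are derived in Section~\ref{sec:Proof}, and Section~\ref{sec:Rem} lists some questions. The estimates from hyperbolic geometry are collected in Appendix~\ref{sec:App}.

\section{Definitions and preliminaries}
\label{sec:Def}

Fix a finite $K(G,1)$ of dimension $n$ with one vertex. The $1$--skeleton of its universal cover is a Cayley graph of $G$. We write $d$ for the word metric, $|g|=d(1,g)$, and $B_K=\{g : |g|\le K\}$. Geodesics are viewed as sequences of vertices. The hyperbolicity constant $\delta$ is specified in Appendix~\ref{sec:App}.

\subsection{Monotone sets}
For $P\subset G$, denote by $\gen P$ the monoid generated by $P$.

\begin{dfn}
Let $\chi\colon G\to\R$ be a character. A set $X\subset G$ is \emph{$\chi$-monotone} if $X\subset\gen PB$ for some finite sets $P$ and $B$ such that $\chi>0$ on $P$.
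\end{dfn}

On a $\chi$-monotone set we have $\chi(g)\ge|g|/K-K$ for some $K$. Finite unions of $\chi$-monotone sets are $\chi$-monotone. So are products, because
$$
\gen PB\gen{P'}B'\subset\Big\langle P\cup\bigcup_{b\in B}bP'b^{-1}\Big\rangle BB'.
$$
Therefore the formal series over $k$ with $\chi$-monotone support form a ring $\Lambda_\chi$. It is a subring of the Novikov ring, which consists of the series with finitely many terms below each level of $\chi$.

For $X\subset G$, let $\Seg(X)$ be the set of all elements $a^{-1}b$ such that $a$ and $b$ lie in this order on a geodesic from $1$ to a point of $X$. If $X$ is $\chi$-monotone, then so is $\Seg(X)$, by Lemma~\ref{lem:Morse}.

\subsection{Chain flows}
Let $C$ be the cellular chain complex over $k$ of the universal cover. Choose a lift $e$ of each cell of the $K(G,1)$, and call $g$ the \emph{position} of the cell $ge$. The \emph{support} of a finite or infinite chain is the set of positions of its cells.

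An equivariant linear operator $F$ is given by a matrix of formal series. Its support is the union of the sets $\supp F(e)$. Then $\supp F(c)\subset(\supp c)(\supp F)$.

\begin{dfn}
\label{dfn:Flow}
A \emph{chain flow} for $\chi$ is an equivariant operator $H$ of degree one from $C$ to infinite chains such that $\supp H$ is $\chi$-monotone and
$$
\partial H+H\partial=1 .
$$
Put $\Seg H=\Seg(\supp H)$. The \emph{entropy} of $H$ is
$$
\ent(H,\chi)=\inf\Big\{s\ge0 : \sum_{g\in\Seg H}e^{-s\chi(g)}<\infty\Big\}.
$$
The flow $H$ \emph{shadows} $g\in G$ if there is $K$ such that $g^j\in B_K(\Seg H)B_K$ for all $j\ge1$.
\end{dfn}

One should think of $H(\sigma)$ as the forward track of the cell $\sigma$. A chain flow for $\chi$ extends to all chains with $\chi$-monotone support, and it contracts the complex of these chains. From now on we say \emph{flow} for \emph{chain flow}.

\begin{lem}
\label{lem:Crit}
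For $\chi\ne0$ the following conditions are equivalent.
\begin{enumerate}
\item $\chi\in\Sigma$.
\item There is an equivariant operator $\eta\colon C\to C$ of degree one such that $\chi>0$ on the support of $\Phi=1-\partial\eta-\eta\partial$.
\item There is a flow for $\chi$.
\end{enumerate}
\end{lem}
\begin{proof}
A bounded acyclic complex of free modules is contractible. Thus, if $\chi\in\Sigma$, there is a contraction with coefficients in the Novikov ring. Its truncation at a sufficiently high level of $\chi$ is an operator $\eta$ as in (2). Given (2), the operator $\eta\sum_{j\ge0}\Phi^j$ is a flow. Finally, a flow contracts the Novikov complex.
\end{proof}

\subsection{Suspension flows}
Let $f$ be a monodromy map and $\chi=\chi_f$. Let $T$ be the universal cover of the mapping torus, and let $\varphi_t$, $t\ge0$, be the lifted suspension flow. A \emph{complete orbit} is a curve $c\colon\R\to T$ with $\varphi_t(c(s))=c(s+t)$.

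Choose an equivariant map $\pi\colon T\to G$ with relatively compact fibers that takes finitely many values on each compact set. The function $\chi\circ\pi$ differs by a bounded amount from the height function of $T$, and $\varphi_t$ raises the height by $t$. Hence orbits project to uniform quasi-geodesics, and the set of displacements
$$
\D=\{\pi(u)^{-1}\pi(\varphi_tu) : u\in T,\ t\ge0\}
$$
is $\chi$-monotone.

\begin{prp}
\label{prp:Susp}
There is a flow $H_f$ for $\chi$ such that $\Seg H_f\subset B_K\D B_K$ for some $K$. Moreover, $\ent(H_f,\chi)\le\htop(f)$.
\end{prp}
\begin{proof}
The singular complex $S$ of $T$ is a resolution of $k$. So there is an equivariant augmentation-preserving chain map $i\colon C\to S$.

There is also such a map $j\colon S\to C$ with the property that $j(\sigma)$ is supported at a bounded distance from the $\pi$-image of $\sigma$. To construct it, first apply the standard subdivision chain map into the complex of simplices that are small with respect to the translates of a relatively compact open set. Then send a small simplex to the tuple of $\pi$-images of its vertices. Tuples of bounded diameter form a complex of finitely generated free $kG$-modules, and this complex maps to the resolution $C$.

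Choose $\eta$ with $\partial\eta+\eta\partial=1-ji$. Let $Q_m$ be the prism operator of the homotopy $\varphi_t$, $m\le t\le m+1$, with $\partial Q_m+Q_m\partial=\varphi_m-\varphi_{m+1}$. Put
$$
H_f=\eta+\sum_{m\ge0}jQ_mi .
$$
The sum is locally finite, and $\partial H_f+H_f\partial=1$. The support of $H_f$ lies in $B_{K'}\D B_{K'}$ for some $K'$. Thus $H_f$ is a flow, and Lemma~\ref{lem:Morse} gives the first assertion.

The second assertion is the counting argument of \cite{Bow78}. For small $\varepsilon$, two orbits of $f$ that stay $\varepsilon$-close during $m$ iterations have lifts whose suspension orbits stay at a bounded distance during time $m$. Therefore, for every $s>\htop(f)$, the set $\D$ has $O(e^{sm})$ elements with $\chi\le m$.
\end{proof}

\section{Essential segments}
\label{sec:Ess}

In this section and the next one we fix $\alpha\in\Sigma$. \emph{Monotone} means $\alpha$-monotone, and a \emph{chain} is a chain with monotone support. Let $\eta$ and $\Phi$ be given by Lemma~\ref{lem:Crit}, and put
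$$
P=\supp\Phi,\qquad H_0=\eta\sum_{j\ge0}\Phi^j .
$$

\subsection{Half-spaces and null segments}
Put $r=9\delta$. For $p,q\in G$ with $d(p,q)=r$, define the \emph{half-space}
$$
D(p,q)=\{u\in G : d(u,p)\le d(u,q)\}.
$$
A \emph{segment} is a geodesic of length $mr$ with $m\ge1$. Denote by $p_0,\ldots,p_m$ its points at the multiples of $r$. By Lemma~\ref{lem:Half},
$$
D(p_0,p_1)\subset D(p_1,p_2)\subset\cdots\subset D(p_{m-1},p_m).
$$

\begin{dfn}
A segment is \emph{null} if $m\ge2$ and every cycle supported in $D(p_0,p_1)$ is the boundary of a chain supported in $D(p_{m-1},p_m)$. Otherwise it is \emph{essential}.
\end{dfn}

If the part of a segment between $p_i$ and $p_j$ is null, then the whole segment is null.

\begin{lem}
\label{lem:Every}
Let $H$ be a flow for $\alpha$. Then every essential segment satisfies
$$
p_0^{-1}p_m\in B_{2r}(\Seg H)B_{2r}.
$$
\end{lem}
\begin{proof}
We may assume $m\ge3$. Let $z$ be a cycle supported in $D(p_0,p_1)$ that does not bound in $D(p_{m-1},p_m)$. Since $z=\partial Hz$, there are $y\in D(p_0,p_1)$ and $x\in\supp H$ such that $yx\notin D(p_{m-1},p_m)$.

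By Lemma~\ref{lem:Half}, a geodesic from $y$ to $yx$ passes within $3\delta$ of $p_1$ and within $3\delta$ of $p_{m-1}$. It does so in this order, because the same lemma gives $d(y,p_{m-1})\ge d(y,p_1)+7\delta$.
\end{proof}

The next lemma says that the flow $H_0$ can leave a half-space only through a ball of a fixed size.

\begin{lem}
\label{lem:Throat}
There is $\rho$ with the following property. Let $p_0,p_1,p_2$ be the points of a segment of length $2r$, and let $z$ be a chain supported in $D(p_0,p_1)$. If $w=\sum_j\Phi^jz$ vanishes on the ball $p_1B_\rho$, then $H_0z$ is supported in $D(p_1,p_2)$.
\end{lem}
\begin{proof}
Assume that $H_0z=\eta w$ has a point $y\notin D(p_1,p_2)$ in its support. Then $y$ is at a bounded distance from a point $y'\in\supp w$.

Since $w=z+\Phi w$, every point of $\supp w\setminus\supp z$ belongs to $(\supp w)P$. The character $\alpha$ is positive on $P$ and bounded below on $\supp w$. Going backwards from $y'$, we therefore find a sequence in $\supp w$ with steps in $P$ that leads from a point $x\in\supp z$ to $y'$.

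This sequence is a quasi-geodesic whose constants depend only on $P$. A geodesic from $x$ to $y$ passes within $3\delta$ of $p_1$. By the Morse lemma, the sequence meets $p_1B_\rho$ for a suitable constant $\rho$.
\end{proof}

\subsection{The graph of essential segments}
Order the generators. Every element of $G$ is represented by a unique ShortLex word, the lexicographically first geodesic word. Subwords of ShortLex words are ShortLex, and the ShortLex words are recognized by a finite automaton, \cite[Theorems 2.5.1 and 3.4.5]{ECH92}. Let $\L_\alpha$ be the set of ShortLex words that spell essential segments. We read them in \emph{blocks} of $r$ letters.

\begin{prp}
\label{prp:Aut}
There is a finite directed graph $\Gamma^+_\alpha$, with edges labelled by blocks and with an initial vertex, such that the non-empty paths from the initial vertex correspond bijectively to the words of $\L_\alpha$. Every non-empty path in $\Gamma^+_\alpha$ spells a word of $\L_\alpha$.
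\end{prp}
\begin{proof}
Let $V(p,q)$ be the space of cycles supported in $D(p,q)$ modulo boundaries of chains supported in $D(p,q)$. Translation identifies it with $V(1,p^{-1}q)$. Inclusions of half-spaces induce maps
$$
V(p_0,p_1)\to V(p_1,p_2)\to\cdots\to V(p_{m-1},p_m),
$$
and a segment with $m\ge2$ is null exactly when their composition is zero.

By Lemma~\ref{lem:Throat}, the first map kills every cycle $z$ for which $\sum_j\Phi^jz$ vanishes on $p_1B_\rho$. So it has finite rank, and the same holds for each of the maps. Up to translation there are finitely many of them. Since $k$ is finite, only finitely many subspaces occur as images of the compositions.

To a word of $\L_\alpha$ associate the state of the ShortLex automaton, the last block, and the image of the composition. For a word of one block, take the whole space as the image. These data take finitely many values. Together with a further block, they determine whether the longer word lies in $\L_\alpha$, and what its data are. Let $\Gamma^+_\alpha$ have the data of the words of $\L_\alpha$ and an initial state as vertices, and these transitions as edges.

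Every path in $\Gamma^+_\alpha$ spells a union of consecutive blocks of a word of $\L_\alpha$, and such a subword belongs to $\L_\alpha$.
\end{proof}

\begin{dfn}
Denote by $\Gamma_\alpha$ the subgraph of $\Gamma^+_\alpha$ formed by the edges that lie on cycles. Denote by $\C_\alpha\subset H^1(G;\R)$ the set of characters that are positive on the labels of all cycles.
\end{dfn}

The set $\C_\alpha$ is an open convex cone, since it suffices to test the simple cycles. A path decomposes into simple cycles and a remainder of bounded length. So for every $\chi\in\C_\alpha$ there is $K$ such that
\begin{equation}
\label{eqn:Lin}
\chi(w)\ge|w|/K-K\qquad\mbox{for all }w\in\L_\alpha .
\end{equation}

\section{Flows that avoid barriers}
\label{sec:Avoid}

\subsection{Barriers}
\label{subsec:Barriers}
Fix $\ell=mr$ with $m\ge2$.

\begin{dfn}
A \emph{barrier} is a pair $(D,D')=(D(p_0,p_1),D(p_{m-1},p_m))$ arising from a null segment of length $\ell$. The point $p_1$ is its \emph{throat}.

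Barriers $(D_1,D_1'),\ldots,(D_j,D_j')$ \emph{separate $x$ from $y$} if
$$
x\in D_1,\qquad D_i'\subset D_{i+1}\ \mbox{ for }i<j,\qquad y\notin D_j' .
$$
The largest such $j$ is denoted by $\nu(x,y)$, or by $\nu_\ell(x,y)$.
\end{dfn}

The function $\nu$ is $G$-invariant. By Lemma~\ref{lem:Half}, an edge path from $x$ to $y$ meets each of the disjoint sets $D'_i\setminus D_i$. A third point lies in at most one of these sets. Hence
\begin{equation}
\label{eqn:Nu}
\nu(x,y)\le d(x,y),\qquad \nu(x,z)\le\nu(x,y)+\nu(y,z)+1 .
\end{equation}

Cut a geodesic from $x$ to $y$ into consecutive pieces of length $\ell$ and a shorter remainder. The null pieces give barriers that separate $x$ from $y$. Thus
\begin{equation}
\label{eqn:Pieces}
\mbox{at most $\nu(x,y)$ of the pieces are null.}
\end{equation}

\begin{lem}
\label{lem:Middle}
Put $N=7\delta+2$. Let $\gamma$ be a geodesic from $x=\gamma(0)$ to $z$, and put $\tau(u)=(u|z)_x$. Let $s<s'$, and let the barriers $(D_i,D'_i)$, $1\le i\le j$, separate $a=\gamma(s)$ from $b=\gamma(s')$. Then
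$$
\{\tau\le s\}\subset D_i\quad\mbox{and}\quad D_i'\subset\{\tau<s'\}\qquad\mbox{for }N<i\le j-N .
$$
In particular, $\nu(a,b)\le\nu(x,z)+2N$.
\end{lem}
\begin{proof}
Let $u\notin D_i$, and let $q$ be the throat of the barrier $i-1$. This barrier separates $a$ both from $u$ and from $b$. So geodesics from $a$ to $u$ and from $a$ to $b$ pass within $3\delta$ of $q$, which gives $(u|b)_a\ge d(a,q)-6\delta$. The first $i-2$ barriers separate $a$ from $q$, so $d(a,q)\ge i-2>7\delta$. Thus $(u|b)_a>\delta$, and Lemma~\ref{lem:Tripod} implies $\tau(u)>s$.

Now let $u\in D'_i$, and let $q$ be the throat of the barrier $i+1$. In the same way,
$$
(u|a)_b\ge d(q,b)-6\delta\ge j-i-1-6\delta>\delta ,
$$
which implies $\tau(u)<s'$.

The last assertion holds because $\tau(x)\le s$ and $\tau(z)\ge s'$.
\end{proof}

The goal of this section is the following.

\begin{prp}
\label{prp:Avoid}
For every $\ell$ there is a flow $H_\ell$ for $\alpha$ such that $\nu_\ell(1,g)$ is bounded for $g\in\Seg H_\ell$.
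\end{prp}

By definition, a cycle lying behind a barrier can be filled without crossing the barrier. We first show that this can be done uniformly.

\begin{lem}
\label{lem:Fill}
There is a monotone set $Y$ with the following property. If $(D,D')$ is a barrier and $z$ is a cycle supported in $D$, then $z=\partial c$ for a chain $c$ supported in $D'\cap(\supp z)Y$.
\end{lem}
\begin{proof}
Up to translation there are finitely many barriers. So we may fix one of them, with throat $p_1$, and fix the degree of $z$.

Let $\theta(z)$ be the restriction of $\sum_j\Phi^jz$ to $p_1B_\rho$. This is a linear map to a finite-dimensional space. Choose cycles $z_1,\ldots,z_l$ supported in $D$ such that the vectors $\theta(z_i)$ form a basis of its image. Choose chains $c_i$ supported in $D'$ with $\partial c_i=z_i$. Write $\theta(z)=\sum\lambda_i\theta(z_i)$ and put
$$
c=H_0\Big(z-\sum\lambda_iz_i\Big)+\sum\lambda_ic_i=H_0z+\sum\lambda_i(c_i-H_0z_i).
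$$
Then $\partial c=z$. By the first expression and Lemma~\ref{lem:Throat}, the chain $c$ is supported in $D'$.

The chains $c_i-H_0z_i$ are supported in $p_1Y_0$ for a fixed monotone set $Y_0$. They occur in $c$ only if $\theta(z)\ne0$, and in this case $p_1\in(\supp z)\gen PB_\rho$. So we can take $Y=\supp H_0\cup\gen PB_\rho Y_0$.
\end{proof}

\subsection{A contraction directed at the origin}
Lemma~\ref{lem:Fill} handles one barrier at a time, whereas a flow leaving a cell meets barriers in many directions. But only one direction leads from a given cell to the origin. We therefore begin with a non-equivariant contraction that stops at the barriers in this direction.

For every $y\in G$, choose a geodesic $\gamma_y$ from $y=\gamma_y(0)$ to $1$. For $\lambda\ge0$, let $s(y,\lambda)$ be the least $s$ such that $\nu(y,\gamma_y(s))>\lambda$, or $+\infty$ if there is no such $s$. Put
$$
U(y,\lambda)=\{u\in G : (u|1)_y\le s(y,\lambda)\}=\{u\in G:(u|y)_1\ge|y|-s(y,\lambda)\}.
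$$
These sets contain $y$ and increase with $\lambda$.

\begin{lem}
\label{lem:Kappa}
There are a $k$-linear map $\kappa$ of degree one from $C$ to chains, a monotone set $X$, and a number $\lambda$ such that $\partial\kappa+\kappa\partial=1$ and
$$
\supp\kappa(\sigma)\subset yX\cap U(y,\lambda)
$$
for every cell $\sigma$, where $y$ is the position of $\sigma$.
\end{lem}
\begin{proof}
We need two properties of the sets $U(y,\lambda)$.

\begin{clm}
\label{clm:Nbr}
If $d(y,y')\le b$ and $\lambda'=\lambda+b+2\delta+4$, then $U(y',\lambda)\subset U(y,\lambda')$.
\end{clm}

We may assume that $s=s(y,\lambda')$ is finite. Then $s>\lambda'$ by \eqref{eqn:Nu}. The point $p=\gamma_y(s-\delta)$ lies at distance $t=|y|-s+\delta$ from $1$, and
$$
t\le|y|-b\le(y|y')_1 .
$$
So the point $p'$ of $\gamma_{y'}$ at distance $t$ from $1$ lies within $\delta$ of $p$. By \eqref{eqn:Nu},
$$
\nu(y',p')\ge\nu(y,p)-b-\delta-2>\lambda'-b-2\delta-3>\lambda .
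$$
Hence every $u\in U(y',\lambda)$ satisfies $(u|y')_1\ge t$. It follows that $(u|y)_1\ge t-\delta=|y|-s$. Claim~\ref{clm:Nbr} is proved.

\begin{clm}
\label{clm:Bar}
Let $\lambda'=\lambda+2N+3$. If $s(y,\lambda')$ is finite, then there is a barrier $(D,D')$ such that $U(y,\lambda)\subset D$ and $D'\subset U(y,\lambda')$.
\end{clm}

Put $s=s(y,\lambda)$ and $s'=s(y,\lambda')$. The minimality of $s$ and \eqref{eqn:Nu} give $\nu(y,\gamma_y(s))\le\lambda+2$. Therefore $\nu(\gamma_y(s),\gamma_y(s'))>2N$, and Lemma~\ref{lem:Middle} yields Claim~\ref{clm:Bar}.

Now we define $\kappa$ by induction on the degree, starting with $\kappa=0$ in degree $-1$. Assume that it is defined below degree $i$, with a monotone set $X_{i-1}$ and a number $\lambda_{i-1}$. Let $\sigma$ be an $i$-cell at position $y$. The chain
$$
z=\sigma-\kappa(\partial\sigma)
$$
is a cycle. The cells of $\partial\sigma$ have positions within a fixed distance $b$ of $y$. So $z$ is supported in $yX'$, where $X'=\{1\}\cup B_bX_{i-1}$. By Claim~\ref{clm:Nbr}, it is also supported in $U(y,\mu)$, where $\mu=\lambda_{i-1}+b+2\delta+4$.

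Put $\lambda_i=\mu+2N+3$. If $s(y,\lambda_i)$ is infinite, then $U(y,\lambda_i)=G$, and we put $\kappa(\sigma)=H_0z$. Otherwise, take the barrier from Claim~\ref{clm:Bar}, and let $\kappa(\sigma)$ be the filling of $z$ from Lemma~\ref{lem:Fill}. In both cases $\partial\kappa(\sigma)=z$, and the support condition holds with $\lambda_i$ and $X_i=X'Y$. The induction ends in degree $n$.
\end{proof}

\subsection{Proof of Proposition \ref{prp:Avoid}}
Let $\Lambda'\subset\Lambda_\alpha$ be the set of series on whose support $\nu(1,\cdot)$ is bounded. By \eqref{eqn:Nu} and the invariance of $\nu$, this is a ring containing $kG$. We will show that the complex $\operatorname{Hom}_{kG}(C,\Lambda')$ is acyclic.

Composing a homomorphism $C\to\Lambda'$ with the coefficient at $1$, we obtain a $k$-valued function $\phi$ on the cells. The functions that arise are exactly those whose support $S$ has the following two properties:
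\begin{equation}
\label{eqn:Cochain}
S^{-1}\mbox{ is monotone},\qquad \nu(x,1)\mbox{ is bounded for }x\in S .
\end{equation}
The differential is $\phi\mapsto\phi\circ\partial$. Since $\alpha$ is bounded above on $S$, the set $S$ meets every monotone set in finitely many points. Hence $\phi$ can be evaluated on any chain, and $\phi\circ\kappa$ is defined.

Let us check that the support of $\phi\circ\kappa$ again satisfies \eqref{eqn:Cochain}. If $y$ belongs to this support, then there is a point
$$
x\in S\cap yX\cap U(y,\lambda).
$$
The element $y^{-1}=(y^{-1}x)x^{-1}$ lies in $XS^{-1}$, and this set is monotone. This is the first property.

By Lemma~\ref{lem:Morse}, the point $x$ lies within a distance $K$ of some point $\gamma_y(s_0)$, where $K$ depends only on $X$ and $S$. Then $(x|1)_y\ge s_0-K$, so $s_0\le s(y,\lambda)+K$. Thus $x$ lies within $2K+1$ of a point $\gamma_y(s_1)$ with $s_1<s(y,\lambda)$. By \eqref{eqn:Nu},
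$$
\nu(y,1)\le\nu(y,x)+\nu(x,1)+1\le\lambda+2K+3+\nu(x,1).
$$
The right hand side is bounded. This is the second property.

If $\phi$ is a cocycle, then $\phi=\phi\circ(\partial\kappa+\kappa\partial)=(\phi\circ\kappa)\circ\partial$. So $\operatorname{Hom}_{kG}(C,\Lambda')$ is acyclic.

This is a bounded complex of finitely generated free right $\Lambda'$-modules, so it has a contraction given by matrices over $\Lambda'$. Its differentials are the matrices of $\partial$, acting from the other side. Therefore the matrices of the contraction define an equivariant operator $H_\ell$ with $\partial H_\ell+H_\ell\partial=1$.

The operator $H_\ell$ is a flow for $\alpha$, and $\nu(1,\cdot)$ is bounded on its support. By Lemma~\ref{lem:Middle}, it is also bounded on $\Seg H_\ell$. \qed

\section{Proof of the main theorems}
\label{sec:Proof}

\subsection{The cone}

\begin{lem}
\label{lem:Cone}
Let $\alpha\in\Sigma$.
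\begin{enumerate}
\item If $\alpha$ and $\chi$ have a common flow, then $\chi\in\C_\alpha$.
\item If $\chi\in\C_\alpha$, then $H_\ell$ is a flow for $\chi$ for all sufficiently large $\ell$.
\item The cone $\C_\alpha$ is the component of $\Sigma$ that contains $\alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $H$ be a common flow, and let $g$ be the label of a cycle of $\Gamma_\alpha$. By Lemma~\ref{lem:Every}, all $g^j$ with $j\ge1$ lie in the $\chi$-monotone set $B_{2r}(\Seg H)B_{2r}$. Hence $\chi(g)>0$, which proves (1).

Let $\chi\in\C_\alpha$. For large $\ell$, the character $\chi$ is positive on the set $P_\ell$ of words of $\L_\alpha$ of length $\ell$, by \eqref{eqn:Lin}. Apply \eqref{eqn:Pieces} to the ShortLex words of the elements of $\supp H_\ell$. It shows that $\supp H_\ell$ is contained in a product of finitely many copies of $\gen{P_\ell}B_\ell$. This proves (2).

By (1) and (2), the cone $\C_\alpha$ consists of the characters that have a common flow with $\alpha$. It does not contain $0$, because a $0$-monotone set is finite and $C$ is not contractible. So $\C_\alpha\subset\Sigma$.

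By (2), any two elements of $\C_\alpha$ have a common flow. Thus having a common flow is an equivalence relation on $\Sigma$. Its classes $\C_\alpha$ are open and convex, so they are the components of $\Sigma$.
\end{proof}

From now on we fix a fibered cone $\C$ and a class $\alpha\in\C$, and put $\Gamma=\Gamma_\alpha$. For $\beta\in\C$, we write $H_\ell^\beta$ for the flows that Proposition~\ref{prp:Avoid} gives when $\alpha$ is replaced by $\beta$.

\subsection{Proof of Theorem \ref{thm:Ent}}
For $\beta,\chi\in\C$, put
$$
h_\beta(\chi)=\inf\Big\{s\ge0:\sum_{w\in\L_\beta}e^{-s\chi(w)}<\infty\Big\}.
$$
This number is finite by \eqref{eqn:Lin}.

\begin{prp}
\label{prp:Equal}
We have $h(\chi)=h_\alpha(\chi)$ for all $\chi\in\C$.
\end{prp}
\begin{proof}
Different words of $\L_\beta$ represent different elements of $G$. So Lemma~\ref{lem:Every} implies
\begin{equation}
\label{eqn:Low}
\ent(H,\chi)\ge h_\beta(\chi)\qquad\mbox{for every common flow $H$ of $\beta$ and $\chi$.}
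\end{equation}

Let $s>h_\beta(\chi)$, and let $Z_\ell$ be the sum of $e^{-s\chi(w)}$ over the words of $\L_\beta$ of length $\ell$. Then $Z_\ell\to0$. Take $\ell$ so large that $Z_\ell\le1/2$ and $H_\ell^\beta$ is a flow for $\chi$.

Cut the ShortLex word of an element of $\Seg H^\beta_\ell$ into $j$ pieces of length $\ell$ and a remainder. By \eqref{eqn:Pieces}, all pieces but at most $\lambda$ belong to $\L_\beta$, where $\lambda$ is a constant. Hence
$$
\sum_{g\in\Seg H_\ell^\beta}e^{-s\chi(g)}\le\mathrm{const}\cdot\sum_{j\ge0}(j+1)^\lambda2^{-j}<\infty .
$$
Therefore
\begin{equation}
\label{eqn:Up}
\limsup_{\ell\to\infty}\ent(H^\beta_\ell,\chi)\le h_\beta(\chi).
\end{equation}

With $\beta=\alpha$, inequality \eqref{eqn:Up} gives $h(\chi)\le h_\alpha(\chi)$. With $\beta=\chi$, inequality \eqref{eqn:Low} gives $h(\chi)\ge h_\chi(\chi)$. Finally, for large $\ell$, the flow $H^\chi_\ell$ is also a flow for $\alpha$. So \eqref{eqn:Low} for $\beta=\alpha$ and \eqref{eqn:Up} for $\beta=\chi$ give $h_\alpha(\chi)\le h_\chi(\chi)$.
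\end{proof}

\begin{lem}
\label{lem:Path}
Let $\chi\in\C$ be an epimorphism onto $\Z$, and let $\chi(t)=1$ and $\chi(a)=0$. Let $H$ be a flow for $\chi$, and let $s>\ent(H,\chi)$. Then there is $K$ such that for every $m\ge1$ the points $t^m$ and $at^m$ are joined by an edge path of length at most $Kme^{sm}$ on which $|\chi-m|\le K$.
\end{lem}
\begin{proof}
Choose an edge path from $1$ to $t$. Its translates by the non-negative powers of $t$ form a ray through $1,t,t^2,\ldots$. This ray run backwards, a path from $1$ to $a$, and the $a$-translate of the ray form a $1$-cycle $z$ with $\chi$-monotone support. Let $z_m$ be the part of $z$ between $t^m$ and $at^m$.

Let $b_m$ be the part of $Hz$ at positions with $\chi\le m$. It has $O(me^{sm})$ cells. The finite $1$-chain
$$
z_m-\partial b_m=(z_m-z)+\partial(Hz-b_m)
$$
has boundary $at^m-t^m$ and has $O(me^{sm})$ cells. The left hand side shows that $\chi\le m+\mathrm{const}$ on its support, and the right hand side shows that $\chi\ge m-\mathrm{const}$.

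The coefficients of the boundary of a $1$-chain sum to zero on each component of the union of its edges. So this union contains a path from $t^m$ to $at^m$.
\end{proof}

We now prove the three assertions of the theorem.

\smallskip\noindent(1) The first inequality follows from Proposition~\ref{prp:Susp}.

For the second one, consider the map $x\mapsto t^{-m}xt^{m-\chi(x)}$ from the path of Lemma~\ref{lem:Path} to $\ker\chi$. It sends adjacent vertices to points at a bounded distance in the word metric of $\ker\chi$, with a bound independent of $m$. It sends the endpoints to $1$ and $t^{-m}at^m$. Thus $\operatorname{gr}(\chi)\le s$.

\smallskip\noindent(2) The cone $\C$ is open, so it contains an epimorphism $\chi$ onto $\Z$. Take $t$ with $\chi(t)=1$ and $a\in\ker\chi\setminus\{1\}$. The stabilizer of the attracting fixed point of $t$ in the boundary of $G$ is infinite cyclic and contains $t$, so it does not contain $a$. Hence the Gromov products $(t^m|at^m)_1$ are bounded.

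The path from Lemma~\ref{lem:Path} stays at a distance at least $cm-\mathrm{const}$ from $1$, where $c>0$ depends only on $\chi$. By exponential divergence, its length is at least $\mathrm{const}\cdot e^{c'm}$, where $c'>0$ does not depend on $H$. Thus $h(\chi)\ge c'$.

By Proposition~\ref{prp:Equal} and \eqref{eqn:Lin}, the language $\L_\alpha$ has exponential growth. Consequently $h=h_\alpha$ is positive on all of $\C$.

Homogeneity is clear. By H\"older's inequality, the set of $\chi\in\C$ with $\sum_{w\in\L_\alpha}e^{-\chi(w)}<\infty$ is convex. If $s_i>h(\chi_i)$ for $i=1,2$, then this set contains $s_1\chi_1$ and $s_2\chi_2$. So it contains their convex combination
$$
\frac{\chi_1+\chi_2}{1/s_1+1/s_2}.
$$
Hence $1/h(\chi_1+\chi_2)\ge1/h(\chi_1)+1/h(\chi_2)$.

\smallskip\noindent(3) Let $A$ be the adjacency matrix of $\Gamma^+_\alpha$ in which every edge is weighted by the class of its label in $H_1(G;\Z)/\mathrm{torsion}$. Put $\Theta=\det(I-A)$.

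In the expansion of this determinant, every term other than $1$ is, up to sign, a product of labels of cycles. So the specialization of $\Theta$ at an integer class $\chi\in\C$ is a polynomial with constant term $1$.

Let $A(x)$ be the corresponding specialization of $A$ at $x>0$. Every vertex of $\Gamma^+_\alpha$ can be reached from the initial one. Therefore $\sum_{w\in\L_\alpha}x^{\chi(w)}$ converges exactly when the spectral radius of $A(x)$ is less than $1$. This radius is thus less than $1$ for $x<e^{-h(\chi)}$, and by continuity it equals $1$ at $x=e^{-h(\chi)}$. By the Perron--Frobenius theorem, $e^{-h(\chi)}$ is the least positive root of $\det(I-A(x))$. \qed

\subsection{Proof of Theorem \ref{thm:Shadow}}
Paths in $\Gamma$ spell ShortLex words. We have just seen that $\L_\alpha$ grows exponentially, and a path in $\Gamma^+_\alpha$ has a bounded number of edges outside $\Gamma$. This proves assertion (1).

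\begin{lem}
\label{lem:Closed}
Let $\beta\in\C$, and let $g\ne1$ be shadowed by $H^\beta_\ell$ for all large $\ell$. Then a positive power of $g$ is conjugate to the label of a cycle of $\Gamma_\beta$.
\end{lem}
\begin{proof}
The powers $g^j$, $j\ge1$, lie in a $\beta$-monotone set, so $\beta(g)>0$. The ShortLex geodesics from $1$ to $g^j$ lie in $g^{\Z}B_K$ for a constant $K$ that depends only on $g$.

For a fixed large $\ell$, the numbers $\nu_\ell(1,g^j)$ are bounded, by Proposition~\ref{prp:Avoid} and \eqref{eqn:Nu}. So, by \eqref{eqn:Pieces}, for large $j$ the geodesic contains an essential piece of length $\ell$. This piece is spelled by a path in $\Gamma^+_\beta$.

If $\ell$ is large enough, then the path visits some vertex twice, at points $g^ib$ and $g^{i'}b$ with the same $b\in B_K$. This gives a cycle with label $b^{-1}g^{i'-i}b$. We have $i'>i$, because $\beta$ is positive both on this label and on $g$.
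\end{proof}

Let $\chi\in\C$, and let $g$ be the label of a cycle of $\Gamma$. For large $\ell$, the flow $H^\chi_\ell$ is a flow for $\alpha$, so it shadows $g$ by Lemma~\ref{lem:Every}. By Lemma~\ref{lem:Closed}, a positive power of $g$ is conjugate to the label of a cycle of $\Gamma_\chi$.

Suitable translates of the two periodic geodesic lines spelled by these cycles have the same endpoints. So they lie at a Hausdorff distance bounded in terms of $\delta$. Apply Lemma~\ref{lem:Every} to the second line, with $\chi$ in place of $\alpha$, and note that every finite path in $\Gamma$ is a part of a cycle. We obtain a constant $K_0$ depending only on $\delta$ such that
\begin{equation}
\label{eqn:All}
w\in B_{K_0}(\Seg H)B_{K_0}
\end{equation}
for every word $w$ spelled by a path in $\Gamma$ and every flow $H$ of every class in $\C$.

This proves the ``if'' part of assertion (3). The ``only if'' part is Lemma~\ref{lem:Closed} with $\beta=\alpha$.

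It remains to prove (2). Let $\gamma$ be a geodesic line spelled by $\Gamma$. Apply \eqref{eqn:All} to the flow $H_f$ from Proposition~\ref{prp:Susp}. For every $L$ we obtain an orbit segment of the suspension flow whose endpoints project under $\pi$ to within a bounded distance of $\gamma(-L)$ and $\gamma(L)$.

By the Morse lemma, the projection of this orbit segment is at a bounded Hausdorff distance from $\gamma([-L,L])$, with a bound that depends only on $f$. Shift the time so that at time $0$ the segment is near $\gamma(0)$. As $L\to\infty$, a subsequence converges to a complete orbit at a bounded Hausdorff distance from $\gamma$. \qed

\section{Concluding remarks}
\label{sec:Rem}

\subsection{Realization by maps}
By \eqref{eqn:Up}, the entropies of the chain flows $H_\ell$ approach $h(\chi)$. It would be interesting to know whether the same is possible with monodromy maps. Two things stand in the way. An invariant set whose Conley index is acyclic need not be removable by a homotopy. Furthermore, $h$ counts geodesics and ignores the number of orbits that shadow each of them.

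\subsection{Coefficients and cusps}
The finiteness of $k$ enters through Proposition~\ref{prp:Aut}. Each finite field gives a lower bound for the topological entropy, and we do not know whether these bounds can differ.

Cusped manifolds, such as those of \cite{IMM23,Mar25,Guo26}, are not covered by our theorems. Inside a cusp, monotone paths with common endpoints need not stay close to each other, so the proof of Lemma~\ref{lem:Throat} does not apply.

\appendix
\section{Some hyperbolic geometry}
\label{sec:App}

The Gromov product is $(x|y)_w=\frac12(d(w,x)+d(w,y)-d(x,y))$. We choose an integer $\delta\ge1$ such that the following hold for all points of $G$, see \cite[Chapter III.H]{BH99}.
\begin{itemize}
\item $(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta$.
\item Every geodesic from $x$ to $y$ passes within $(x|y)_w+\delta$ of $w$.
\item On geodesics from $w$ to $x$ and from $w$ to $y$, the points at distance $t\le(x|y)_w$ from $w$ lie within $\delta$ of each other.
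\end{itemize}

We use two more facts from the same chapter. The \emph{Morse lemma} says that a quasi-geodesic and a geodesic with nearby endpoints are at a bounded Hausdorff distance. \emph{Exponential divergence} says that an edge path from $x$ to $y$ that avoids the ball of radius $R$ around $w$ has length at least exponential in $R-(x|y)_w$, at a rate depending only on $\delta$.

\begin{lem}
\label{lem:Tripod}
Let $\gamma$ be a geodesic from $x=\gamma(0)$ to $z$, and let $\tau=(u|z)_x$. Let $a=\gamma(s)$ and $b=\gamma(s')$ with $s<s'$. If $\tau\le s$, then $(u|b)_a\le\delta$. If $\tau\ge s'$, then $(u|a)_b\le\delta$.
\end{lem}
\begin{proof}
Put $e=(x|z)_u$. For every parameter $t$ we have
$$
e+|\tau-t|\le d(u,\gamma(t))\le e+|\tau-t|+2\delta .
$$
The left inequality follows from the triangle inequality. The right one is the four-point inequality for $u,\gamma(t),x,z$. Substituting $t=s$ and $t=s'$ gives both assertions.
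\end{proof}

\begin{lem}
\label{lem:Half}
Let $p,q,s$ lie in this order on a geodesic, with $d(p,q)=d(q,s)=r=9\delta$. Let $x\in D(p,q)$ and $y\notin D(q,s)$. Then:
\begin{enumerate}
\item $x\in D(q,s)$ and $d(x,s)\ge d(x,q)+7\delta$;
\item $x$ and $y$ are not adjacent;
\item every geodesic from $x$ to $y$ passes within $3\delta$ of $q$.
\end{enumerate}
\end{lem}
\begin{proof}
The assumptions mean that $(x|p)_q\ge r/2$ and $(y|s)_q>r/2$. Since
$$
0=(p|s)_q\ge\min\{(p|x)_q,(x|s)_q\}-\delta ,
$$
we have $(x|s)_q\le\delta$. This gives (1). It also gives (2), because $(\cdot|s)_q$ is $1$-Lipschitz. Finally,
$$
\delta\ge(x|s)_q\ge\min\{(x|y)_q,(y|s)_q\}-\delta
$$
implies $(x|y)_q\le2\delta$, which gives (3).
\end{proof}

\begin{lem}
\label{lem:Morse}
\begin{enumerate}
\item Let $\mathcal F$ be a family of uniform quasi-geodesics in $G$ that is closed under translations and under passing to subpaths. Let $\D$ be the set of their displacements $x^{-1}y$, where $x$ and $y$ are the initial and the final point. Then for every $K$ there is $K'$ such that $\Seg(B_K\D B_K)\subset B_{K'}\D B_{K'}$. In particular, if $X$ is $\chi$-monotone, then so is $\Seg(X)$.
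\item If $X$ and $Y$ are $\chi$-monotone, then there is $K$ such that, for all $x\in X$ and $y\in Y$, every geodesic from $1$ to $xy$ passes within $K$ of $x$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), let $a$ precede $b$ on a geodesic from $1$ to a point of $B_K\D B_K$. This geodesic is close to a path of $\mathcal F$, so $b$ is close to a point $b'$ of that path. Apply the Morse lemma to the part of the path that ends at $b'$. It shows that $a$ is close to a point $a'$ of this part, and $a'^{-1}b'\in\D$.

If $\chi>0$ on a finite set $P$, then the sequences with steps in $P$ form such a family, with $\D=\gen P$. This gives the last assertion of (1).

For (2), write $x=ub$ and $y=u'b'$ with $u\in\gen P$, $u'\in\gen{P'}$, and $b,b'$ in fixed finite sets. Then $xy=u\cdot(bu'b^{-1})\cdot bb'$. So $u$ lies on a sequence from $1$ to a point near $xy$ whose steps belong to a fixed finite set on which $\chi>0$. It remains to apply the Morse lemma.
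\end{proof}

\begin{thebibliography}{McM00}

\bibitem[AHR15]{AHR15} Y.~Algom-Kfir, E.~Hironaka, K.~Rafi, Digraphs and cycle polynomials for free-by-cyclic groups, \emph{Geom. Topol.} 19 (2015).

\bibitem[BM22]{BM22} L.~Battista, B.~Martelli, Hyperbolic 4-manifolds with perfect circle-valued Morse functions, \emph{Trans. Amer. Math. Soc.} 375 (2022).

\bibitem[BR88]{BR88} R.~Bieri, B.~Renz, Valuations on free resolutions and higher geometric invariants of groups, \emph{Comment. Math. Helv.} 63 (1988).

\bibitem[Bow98]{Bow98} B.~H.~Bowditch, A topological characterisation of hyperbolic groups, \emph{J. Amer. Math. Soc.} 11 (1998).

\bibitem[Bow78]{Bow78} R.~Bowen, Entropy and the fundamental group, in \emph{The structure of attractors in dynamical systems}, Lecture Notes in Math. 668, Springer, 1978.

\bibitem[BH99]{BH99} M.~R.~Bridson, A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

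\bibitem[Con78]{Con78} C.~Conley, \emph{Isolated invariant sets and the Morse index}, CBMS Regional Conf. Ser. 38, Amer. Math. Soc., 1978.

\bibitem[DKL17]{DKL17} S.~Dowdall, I.~Kapovich, C.~J.~Leininger, McMullen polynomials and Lipschitz flows for free-by-cyclic groups, \emph{J. Eur. Math. Soc.} 19 (2017).

\bibitem[ECH92]{ECH92} D.~B.~A.~Epstein, J.~W.~Cannon, D.~F.~Holt, S.~V.~F.~Levy, M.~S.~Paterson, W.~P.~Thurston, \emph{Word processing in groups}, Jones and Bartlett, 1992.

\bibitem[FLP79]{FLP79} A.~Fathi, F.~Laudenbach, V.~Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67, 1979.

\bibitem[Fis24]{Fis24} S.~P.~Fisher, Improved algebraic fibrings, \emph{Compos. Math.} 160 (2024).

\bibitem[Fra70]{Fra70} J.~Franks, Anosov diffeomorphisms, in \emph{Global analysis}, Proc. Sympos. Pure Math. 14, Amer. Math. Soc., 1970.

\bibitem[Fri82]{Fri82} D.~Fried, Flow equivalence, hyperbolic systems and a new zeta function for flows, \emph{Comment. Math. Helv.} 57 (1982).

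\bibitem[Guo26]{Guo26} L.~Guo, Infinitely many commensurability classes of hyperbolic 7-manifolds that fiber over the circle, arXiv:2611.30871.

\bibitem[Han85]{Han85} M.~Handel, Global shadowing of pseudo-Anosov homeomorphisms, \emph{Ergodic Theory Dynam. Systems} 5 (1985).

\bibitem[IMM23]{IMM23} G.~Italiano, B.~Martelli, M.~Migliorini, Hyperbolic 5-manifolds that fiber over $S^1$, \emph{Invent. Math.} 231 (2023).

\bibitem[Kie20]{Kie20} D.~Kielak, The Bieri--Neumann--Strebel invariants via Newton polytopes, \emph{Invent. Math.} 219 (2020).

\bibitem[Kie25]{Kie25} D.~Kielak, Virtual fibring of manifolds and groups, arXiv:2510.01805.

\bibitem[Mar25]{Mar25} B.~Martelli, A 4-dimensional pseudo-Anosov homeomorphism, arXiv:2511.10530.

\bibitem[McM00]{McM00} C.~T.~McMullen, Polynomial invariants for fibered 3-manifolds and Teichm\"uller geodesics for foliations, \emph{Ann. Sci. \'Ecole Norm. Sup.} 33 (2000).

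\bibitem[Mro90]{Mro90} M.~Mrozek, Leray functor and cohomological Conley index for discrete dynamical systems, \emph{Trans. Amer. Math. Soc.} 318 (1990).

\bibitem[Sik87]{Sik87} J.-C.~Sikorav, \emph{Homologie de Novikov associ\'ee \`a une classe de cohomologie r\'eelle de degr\'e un}, Th\`ese, Universit\'e Paris-Sud, 1987.

\bibitem[Thu86]{Thu86} W.~P.~Thurston, A norm for the homology of 3-manifolds, \emph{Mem. Amer. Math. Soc.} 59 (1986), no.~339.

\end{thebibliography}
\end{document}
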